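# Causality theory for rough metrics with controlled Ricci curvature

Claude

*Autonomous unpublished manuscript*

## Chapter 1. Introduction

This paper extends the basic results of causality theory to a class of metrics which need not be Lipschitz continuous. The hypothesis involves only the first derivatives of the metric and its Ricci tensor, so it can be checked on weak solutions of the Einstein equations.

Chruściel [1] developed the theory for $C^2$ metrics, and noted that the Cauchy problem produces much rougher ones. The threshold was then lowered to $C^{1,1}$ [8, 10]. Chruściel and Grant [2] showed that Lipschitz metrics are *causally plain*: there are no open regions ("bubbles") which are reached from a point by causal paths but not by uniformly timelike ones. Maximising paths of Lipschitz metrics have a causal character and are regular [3, 9]. For Hölder metrics the push-up lemma and the openness of timelike futures fail in general [2, 4].

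The closest earlier result below the Lipschitz threshold is due to Kunzinger, Reintjes, Steinbauer and Vega-González [7]. In dimension $n+1$ they prove that $W^{1,p}$ metrics with *Riemann* tensor in $L^p$, $p>\max(4,n+1)$, are causally plain. Their proof changes the atlas so that the metric becomes $C^1$. The Einstein equations control only the Ricci tensor, and do not provide such an atlas.

We show that the Ricci tensor suffices. If
$$\int_{B(x,r)}\big(|\partial g|^2+|\mathrm{Ric}|\big)\le Cr^{s}\quad\text{locally, for some } s>n,$$
then there are no bubbles, the push-up lemma holds, timelike futures are open, and maximising paths are timelike or null geodesics. The conclusion is false for every $s<n$. No gauge condition or energy condition is imposed. In particular, in four dimensions the result covers every vacuum metric with one derivative in $L^\infty_tH^{1+\delta}_x$, $\delta>0$. The theorem is formulated so as to include all Lipschitz metrics as well, and hence those of [7] in their improved atlas.

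The main step is a uniform bound on the redshift along null geodesics of smoothed metrics. Two ideas are borrowed from the theory of rough wave equations [5, 12]. One is that the Einstein equations turn certain curvature components into derivatives along null directions. The other is to study wavelength $r$ on time intervals of length $\sqrt r$. The comparison with smooth metrics having wider and narrower cones comes from [2].

We make no claim about uniqueness of geodesics, and the case $s=n$ is left open.

## Chapter 2. Causality

Throughout, $(\mathscr M,g)$ is an $(n+1)$-dimensional space-time with a continuous metric. As in [1], causal and timelike paths are locally Lipschitz, with the condition on the tangent imposed almost everywhere. The sets $I^\pm(\,\cdot\,;\mathscr O)$ and $J^\pm(\,\cdot\,;\mathscr O)$ are defined by paths contained in $\mathscr O$. Each statement about futures has a counterpart for pasts.

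### 2.1 The class of metrics

For $g\in C^0\cap W^{1,2}_{\rm loc}$ the Ricci tensor is a well-defined distribution. In a chart, for a symmetric tensor $W$, set
$$(S_gW)_{\mu\nu}=\partial_\lambda\big[g^{\lambda\sigma}(\partial_\sigma W_{\mu\nu}-\partial_\mu W_{\sigma\nu}-\partial_\nu W_{\sigma\mu})\big]+\partial_\mu\big[g^{\lambda\sigma}\partial_\nu W_{\lambda\sigma}\big].$$
The coordinate formula for the Ricci tensor reads
$$S_gg=-2\,\mathrm{Ric}(g)+O(|\partial g|^2).\tag{2.1.1}$$

**Definition 2.1.1.** The metric $g\in C^0\cap W^{1,2}_{\rm loc}$ satisfies *condition (R)* if every point lies in a chart with the following property. There are $\alpha\in(\frac12,1)$, a constant $C$ and a Lipschitz symmetric tensor $V$ such that $\nu:=2\,\mathrm{Ric}(g)+S_gV$ is a measure, and
$$\int_{B}|\partial g|^2+|\nu|(B)\le Cr^{\,n-1+2\alpha}\tag{2.1.2}$$
for all coordinate balls $B$ of radius $r$.

The main case is $V=0$. Lipschitz metrics satisfy (R) with $V=g$, by (2.1.1).

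By a *mollifier* we mean $\chi\in C_c^\infty(\mathbb R^{n+1})$ with integral one and vanishing moments of orders $1,2,3$. For kernels we write $\psi_r(x)=r^{-n-1}\psi(x/r)$, and for tensors $g_r=\chi_r*g$. Given a chart and a mollifier, a $C^1$ path $\gamma(s)$ is called a *geodesic* if, for all $s_1<s_2$,
$$g(\gamma',\partial_\mu)\Big|_{s_1}^{s_2}=\lim_{r\to0}\frac12\int_{s_1}^{s_2}(\partial_\mu g_r)(\gamma',\gamma')\,ds.\tag{2.1.3}$$
For $C^1$ metrics this is the usual geodesic equation. A causal path is *locally maximising* if, locally, it is a longest causal path between its end points within some open set.

**Theorem 2.1.2.** *Let $g$ satisfy (R), and let $\mathscr O\subset\mathscr M$ be open.*

1. *The sets $I^+(p;\mathscr O)$ are open, and are unchanged if only piecewise $C^1$ timelike paths are allowed. For $\Omega\subset\mathscr O$,*
$$I^+(J^+(\Omega;\mathscr O);\mathscr O)=I^+(\Omega;\mathscr O),\qquad J^+(\Omega;\mathscr O)\subset\overline{I^+(\Omega;\mathscr O)}.$$
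*In particular $g$ is causally plain. A causal path in $\mathscr O$ with a timelike tangent at some interior point can be replaced by a timelike path in $\mathscr O$ with the same end points.*

2. *A locally maximising causal path has, in each chart of Definition 2.1.1, local parameterisations of class $C^{1,\beta}$ for all $\beta<\alpha$. Its tangent is everywhere timelike or everywhere null.*

3. *In a chart where $V=0$, and for any mollifier, these parameterisations can be chosen to be geodesics with $g(\gamma',\gamma')$ constant. Every causal vector is the initial tangent of such a geodesic.*

The exponent in (2.1.2) cannot be taken below $n$. The following is a localised variant of the bubbling example of [2].

**Example 2.1.3.** Let $n\ge2$, $0<\lambda<1$ and $y\in\mathbb R^{n-1}$. Near the origin consider
$$g=-2\,du\,dv+|dy|^2+\varrho^\lambda dv^2,\qquad \varrho^2=u^2+|y|^2,$$
with $\partial_u$ future directed. Since $\varrho^\lambda\in W^{2,1}_{\rm loc}$, the Ricci tensor is a function, and $|\partial g|^2+|\mathrm{Ric}|\le C\varrho^{\lambda-2}$. The integral of this over a ball of radius $r$ is at most $Cr^{n-1+\lambda}$.

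Future directed timelike paths satisfy $\dot v>0$ and $2\dot u>|u|^\lambda\dot v$ almost everywhere. Hence $u>0$ and $u^{1-\lambda}\ge(1-\lambda)v/2$ on $I^+(0)$. But the $v$-axis is a null path, so its points with $v>0$ lie in $J^+(0)\setminus\overline{I^+(0)}$. Thus point 1 fails.

### 2.2 Normalised coordinates

Fix $\beta\in(\frac12,\alpha)$. Constants $C$ depend only on $n,\alpha,\beta$ and fixed kernels. We write $B_R$ for the ball of radius $R$ about the origin, $t=x^0$, $\eta$ for the Minkowski metric, and $[\,\cdot\,]_\beta$ for Hölder seminorms. The symbol $S_{G(x)}$ denotes the constant-coefficient operator obtained by freezing $G$ at $x$.

**Definition 2.2.1.** A smooth metric $G=W+V$ on $B_{30}$ is *$\varepsilon$-admissible* if $\|G-\eta\|_{C^{0,\alpha}}\le\varepsilon$, $|\partial V|\le\varepsilon$, and
$$|S_{G(x)}(\psi_r*W)(x)|\le\varepsilon\|\psi\|_{C^1}\,r^{\alpha-3/2}\tag{2.2.1}$$
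for all $x\in B_{20}$, $r\le1$ and $\psi\in C_c^\infty(B_1)$.

**Lemma 2.2.2.** *Let $g$ satisfy (R), and let $\varepsilon>0$. After an affine change of coordinates centred at a given point, and multiplication of $g$ by a constant, $g$ is defined on $B_{40}$ and the following holds for all small $\kappa$. On $B_{30}$ we have $|g-g_\kappa|\le\varepsilon\kappa^\alpha$. Moreover, for every smooth symmetric $\Theta$ with $\|\Theta\|_{C^1}\le2\sqrt\kappa$, the metric $g_\kappa+\Theta$ is $\varepsilon$-admissible, with $W$-part $(g-V)_\kappa$.*

**Proof:** A linear change of coordinates gives $g(0)=\eta$ and takes mollifiers to mollifiers. Rescaling $r$, we may assume that $\chi$ is supported in a cube contained in $B_1$.

Replacing $g(x),V(x)$ by $g(\lambda x),V(\lambda x)$ multiplies the constant in (2.1.2) by $\lambda^{2\alpha}$. We can therefore arrange, for any $\varepsilon'>0$, that this constant is at most $\varepsilon'^2$ and that $|\partial V|\le\varepsilon'$. Then $\int_B|\partial g|\le C\varepsilon' r^{n+\alpha}$, and Morrey's lemma [13, Theorem 7.19] gives $\|g-\eta\|_{C^{0,\alpha}}\le C\varepsilon'$.

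Set $W=g-V$. By (2.1.1), $S_gW=-\nu+O(|\partial g|^2)$. The difference $S_{g(x)}W-S_gW$ is a sum of first derivatives of terms $(g^{-1}(x)-g^{-1})\partial W$. Testing against $\psi_r(x-\cdot)$ yields
$$|S_{g(x)}(\psi_r*W)(x)|\le C\varepsilon'\|\psi\|_{C^1}r^{2\alpha-2},\qquad r\le2.$$

Now let $G=g_\kappa+\Theta$ and $\rho=\max(r,\kappa)$. We have $\psi_r*\chi_\kappa=\tilde\psi_\rho$, where $\tilde\psi$ is supported in $B_2$ and $\|\tilde\psi\|_{C^1}\le C\|\psi\|_{C^1}$. Moving one derivative onto $W$ and using the bound on $\int_B|\partial W|$ gives $|\partial^2(\tilde\psi_\rho*W)|\le C\varepsilon'\|\psi\|_{C^1}\rho^{\alpha-2}$. Since $|G-g|\le C\sqrt\kappa$,
$$|S_{G(x)}(\psi_r*W_\kappa)(x)|\le C\varepsilon'\|\psi\|_{C^1}\big(\rho^{2\alpha-2}+\sqrt\kappa\,\rho^{\alpha-2}\big)\le C\varepsilon'\|\psi\|_{C^1}r^{\alpha-3/2}.$$
The remaining conditions hold for small $\varepsilon'$ and $\kappa$. $\square$

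We call these coordinates *normalised*. For an admissible metric and $k=\psi_\rho*W$, applying (2.2.1) to the derivatives of $\psi$ gives
$$|\partial^{j+1}k|\le C_j\varepsilon\rho^{\alpha-1-j},\qquad|S_{G(x)}\partial^jk(x)|\le C_j\varepsilon\rho^{\alpha-3/2-j},\qquad j\ge0.\tag{2.2.2}$$

Two dyadic decompositions will be used. First, $\chi_{1/2}-\chi$ has vanishing moments up to order three, so it equals $\sum_{|\sigma|=4}\partial^\sigma\psi^\sigma$ with $\psi^\sigma\in C_c^\infty(B_1)$. Thus
$$h_\rho:=W_{\rho/2}-W_\rho=\rho^4\sum_{|\sigma|=4}\partial^\sigma(\psi^\sigma_\rho*W).\tag{2.2.3}$$

Second, let $\Delta$ be the Laplacian of $\mathbb R^{n-1}$. Choose a radial test function $\theta$ in the unit ball of $\mathbb R^{n-1}$ with $\int\theta=1$ and $\int|y|^2\theta=\int|y|^4\theta=0$. Then $\theta_{1/2}-\theta=\Delta^3\zeta$ for a test function $\zeta$ in the unit ball, because a radial test function of mean zero is the Laplacian of another. With kernels scaled in $\mathbb R^{n-1}$, for any $R_0>0$,
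$$f=\theta_{R_0}*f+\sum_{R=2^{-j}R_0,\ j\ge0}R^6\Delta^3\zeta_R*f.\tag{2.2.4}$$
When $n=1$ all terms below involving the variables $y$ are absent.

### 2.3 Curvature along a null direction

Let $m$ be a constant Lorentzian metric. A *null frame* $(L,N,E_1,\dots,E_{n-1})$ is one for which
$$m^{-1}=-L\otimes N-N\otimes L+\sum_AE_A\otimes E_A.$$
For a symmetric tensor $k$ and constant vectors, define the linearised curvature
$$\mathcal R[k](X,Y,Z,Z')=\partial_X\partial_Zk(Y,Z')+\partial_Y\partial_{Z'}k(X,Z)-\partial_X\partial_{Z'}k(Y,Z)-\partial_Y\partial_Zk(X,Z').$$
It has the symmetries of a Riemann tensor. Substitution gives
$$m^{\mu\nu}\partial_\mu\mathcal R[k](\partial_\nu,Y,Z,Z')=\partial_Z(S_mk)(Y,Z')-\partial_{Z'}(S_mk)(Y,Z).\tag{2.3.1}$$
Further, $\mathcal R$ annihilates symmetrised gradients, and $S_mk-\Box_mk$ is one. Hence
$$\Box_m\mathcal R[k]=\mathcal R[S_mk].\tag{2.3.2}$$

**Lemma 2.3.1.** *For $|\sigma|=4$,*
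$$\partial^\sigma k(L,L)=\sum_{A,B}\partial_{E_A}\partial_{E_B}f^{AB}+\partial_L\mathcal Z+\mathcal Y.$$
*Here the $f^{AB}$ are linear combinations of components of $\mathcal R[k]$, $\mathcal Z$ is a linear combination of third derivatives of $k$, and $\mathcal Y$ is one of second derivatives of $S_mk$. The coefficients depend smoothly on the frame.*

**Proof:** Write $\equiv$ for equality modulo terms of the last two types. By the definition of $\mathcal R$, we have
$$\partial_{X_1}\partial_{X_2}\partial_X\partial_Yk(L,L)\equiv\partial_{X_1}\partial_{X_2}\mathcal R(L,X,L,Y).$$
We may take $X_1,X_2$ from the frame. If one of them is $L$, or if both are among the $E_A$, we are done.

By (2.3.1), $\partial_N\mathcal R(L,\cdot,\cdot,\cdot)$ equals $\sum_A\partial_{E_A}\mathcal R(E_A,\cdot,\cdot,\cdot)$, up to an $L$-derivative and derivatives of $S_mk$. By pair symmetry the same holds in the third slot. Therefore
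$$\begin{aligned}\partial_{E_A}\partial_N\mathcal R(L,X,L,Y)&\equiv\sum_B\partial_{E_A}\partial_{E_B}\mathcal R(E_B,X,L,Y),\\ \partial_N\partial_N\mathcal R(L,X,L,Y)&\equiv\sum_{A,B}\partial_{E_A}\partial_{E_B}\mathcal R(E_A,X,E_B,Y).\qquad\square\end{aligned}$$

### 2.4 Approximate optical functions

In this section and the next, $G$ is $\varepsilon$-admissible with $\varepsilon$ small, and $r\le r_0$ for a small constant $r_0$. We write $X\lesssim Y$ for $X\le C|\log r|^CY$. We write $f=O_\rho(M)$ if $|\partial^jf|\lesssim M\rho^{-j}$ for every $j\ge0$, with constants depending on $j$. Set $a=G_r$.

Fix $x_0\in B_{10}$, let $m=G(x_0)$, and take a bounded null frame for $m$. It defines linear coordinates $(v,y,u)$ centred at $x_0$, with
$$\partial_v=L,\quad\partial_u=N,\quad\partial_A=E_A,\qquad m=-2\,du\,dv+|dy|^2.$$
We work on a box $Q$ about $x_0$ whose sides are a large fixed multiple of $\sqrt r$. Let $\mathcal S$ be the class of functions on $Q$ satisfying
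$$|b|\lesssim r^{1/4},\qquad[b]_{1/2}\lesssim1,\qquad\partial b=O_r(r^{-1/2}).$$
The components of $a-m$ are in $\mathcal S$, and a product of two elements of $\mathcal S$ is $O_r(\sqrt r)$.

**Lemma 2.4.1.** *There is a function $w$ on $Q$ with $\partial w\in\mathcal S$ such that $U=u+w$ satisfies $a^{-1}(dU,dU)=O_r(\sqrt r)$.*

**Proof:** If $\partial w\in\mathcal S$, then expanding the inverse metric gives
$$a^{-1}(dU,dU)=-(a-m)(L,L)-2\partial_vw+O_r(\sqrt r).$$
So we must write $(a-m)(L,L)$ as a $v$-derivative, up to $O_r(\sqrt r)$. Choose $\ell=2^Jr\in[\sqrt r,2\sqrt r)$. Then
$$a-m=(G_\ell-m)+(V_r-V_\ell)+\sum_{\rho=2r,4r,\dots,\ell}h_\rho.$$
The first term is $O_\ell(\ell^{1/2})$, so it has a $v$-primitive which is $O_\ell(\ell^{3/2})$. The second term is $O_r(\ell)$. We claim that
$$h_\rho(L,L)=\partial_vO_\rho(\rho^{3/2})+O_\rho(\ell).\tag{2.4.1}$$
The lemma follows from this. Indeed, $w$ is then a sum of $O(|\log r|)$ functions $w_\rho=O_\rho(\rho^{3/2})$ with $r\le\rho\le\ell$, and each $\partial w_\rho$ belongs to $\mathcal S$.

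To prove the claim, let $k=\psi^\sigma_\rho*W$. On boxes of size $C\ell$ about $x_0$ we have $|G-m|\lesssim\ell^{1/2}$. So (2.2.2) gives
$$\partial k=O_\rho(\rho^{-1/2}),\qquad S_mk=O_\rho(\ell^{1/2}\rho^{-3/2}).$$
By (2.2.3), Lemma 2.3.1 and (2.3.2), it suffices to prove (2.4.1) with $h_\rho(L,L)$ replaced by $\rho^2\partial_A\partial_Bf$, where
$$f=O_\rho(\rho^{1/2}),\qquad\Box_mf=O_\rho(\ell^{1/2}\rho^{-3/2}).$$
For such an $f$,
$$\rho^2\Delta f=2\rho^2\partial_v\partial_uf+\rho^2\Box_mf=\partial_vO_\rho(\rho^{3/2})+O_\rho(\ell).\tag{2.4.2}$$
Apply (2.2.4) in the variables $y$, with $R_0=\ell$:
$$\rho^2\partial_A\partial_Bf=\rho^2(\partial_A\partial_B\theta_\ell)*f+\sum_R(R^6\partial_A\partial_B\Delta^2\zeta_R)*(\rho^2\Delta f).$$
The first term is $O_\rho(\rho^{5/2}\ell^{-2})$, so its $v$-primitive on $Q$ is $O_\rho(\rho^{3/2})$.

The kernels in the sum are bounded in $L^1$. There are $O(|\log r|)$ terms with $R\ge\rho$. For $R<\rho$, moving one Laplacian off the kernel gains a factor $(R/\rho)^2$. The sum of the convolution operators therefore preserves the classes $O_\rho(M)$. It commutes with $\partial_v$, and the claim follows from (2.4.2). $\square$

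### 2.5 Integrals along null paths

The basic estimate of the paper is the following. For $r$ small, it improves on the pointwise bound by a factor $\sqrt r$, up to logarithms.

**Proposition 2.5.1.** *Let $\gamma:I\to B_{10}$ be a $G$-null path parameterised by $t$, with $|I|\le\sqrt r$. Suppose that $L=d\gamma/dt$ satisfies $[L]_{1/2}\le1$. If $\|c\|_{C^{0,1/2}(I)}\le C$, then*
$$\Big|\int_Ic\,(\partial_\mu h_r)(L,L)\,dt\Big|\lesssim\varepsilon r^\alpha.$$

Before the proof we adapt the coordinates to $\gamma$ and establish a lemma.

Complete $L(t)$ to a null frame for $G(\gamma(t))$ which is bounded in $C^{0,1/2}(I)$. Apply Section 2.4 to this frame at a point $x_0$ of $\gamma$. For $r_0$ small, $(v,y,U)$ are coordinates on $Q$. The change of coordinates preserves the classes $O_r(M)$ and $\mathcal S$. In the new coordinates, Lemma 2.4.1 gives
$$a^{\mu\nu}\partial_\mu\partial_\nu=-2\partial_v\partial_U+\Delta+b^{\mu\nu}\partial_\mu\partial_\nu,\qquad b^{\mu\nu}\in\mathcal S,\quad b^{UU}=O_r(\sqrt r).\tag{2.5.1}$$

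Let $\mathcal C$ be the class of functions $e$ along $\gamma$ with $|e|\lesssim r^{1/4}$ and $[e]_{1/2}\lesssim1$. It contains the restrictions of elements of $\mathcal S$, the function $dv/dt-1$, and the components of $E_A(t)-\partial_A$. Using $v$ as parameter along $\gamma$, we have
$$\dot y^A\in\mathcal C,\qquad|\dot U|\lesssim\sqrt r.\tag{2.5.2}$$
For the second bound, note that the covector $\omega_0=dU+a(L,\cdot)$ has size $\lesssim r^{1/4}$. Also
$$a^{-1}(\omega_0,\omega_0)=a^{UU}+2\,dU(L)+a(L,L),$$
where $|a^{UU}|\lesssim\sqrt r$ and $|a(L,L)|=|(a-G)(L,L)|\lesssim\sqrt r$.

Call $f$ a *wave* if
$$f=O_r(1),\qquad a^{\mu\nu}\partial_\mu\partial_\nu f=O_r(r^{-3/2}).$$
Since $\partial^2w=O_r(r^{-1/2})$, this means the same in the old and the new coordinates. If $f$ is a wave, so are $r\partial_\mu f$ and $bf$ for $b\in\mathcal S$.

**Lemma 2.5.2.** *For a wave $f$ and $e\in\mathcal C$,*
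$$\Big|\int_\gamma r^2\partial_A\partial_Bf\,dv\Big|+\Big|\int_\gamma e\,r\partial_Af\,dv\Big|\lesssim r.$$

**Proof:** Convolutions are in $y$, at fixed $(v,U)$, and are evaluated on $\gamma$. Let $0<R\le r^{3/4}$. Let $K$ denote any kernel supported in $|y|\le R$ with $|\partial^jK|\le C_jR^{1-n-j}$.

Every term of $b^{\mu\nu}\partial_\mu\partial_\nu$ other than the $UU$ term contains $\partial_v$ or some $\partial_A$. Hence (2.5.1) gives
$$\Delta f=r^{-1}\partial_vf_0+r^{-1}\sum_j\partial_{A_j}(b_jf_j)+O_r(r^{-3/2}),$$
a finite sum in which $f_0$ and the $f_j$ are waves and $b_j\in\mathcal S$.

Convolve with $K$ and move $\partial_{A_j}$ onto $K$. Replacing $b_j$ by its value on $\gamma$ causes an error $\lesssim r^{-1}R^{-1}\cdot Rr^{-1/2}=r^{-3/2}$. Next, write $\partial_v=d/dv-\dot y^A\partial_A-\dot U\partial_U$ and use (2.5.2). After enlarging the finite sum, we obtain
$$(\Delta K)*f=r^{-1}\frac d{dv}(K*f_0)+r^{-1}\sum_je_j\,(\partial_{A_j}K)*f_j+\mathcal E,\tag{2.5.3}$$
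with $e_j\in\mathcal C$ and $|\mathcal E|\lesssim r^{-3/2}$.

We use this identity twice. First we show that
$$\Big|\int e\,(R^2\Delta K)*f\,dv\Big|\lesssim R.\tag{2.5.4}$$
Extend $e$ by constants, and let $\bar e$ be its smoothing at scale $R^2/r$. Then
$$|e-\bar e|\lesssim R/\sqrt r,\qquad|\bar e|\lesssim r^{1/4},\qquad|\bar e'|\lesssim\sqrt r/R.$$
The interval has length $\lesssim\sqrt r$, so $e-\bar e$ contributes $\lesssim R$.

For $\bar e$ we insert (2.5.3) and integrate the first term by parts. The boundary terms, the term with $\bar e'$, the sum over $j$, and $\mathcal E$ contribute, in that order,
$$\lesssim R^2\big(r^{-3/4}+R^{-1}+R^{-1}+r^{-3/4}\big)\lesssim R.$$
This proves (2.5.4).

Second, integrate (2.5.3) with $R^2\Delta K$ in place of $K$. The sum over $j$ is now controlled by (2.5.4), applied to the kernels $R\,\partial_{A_j}K$. Each of the three terms has integral $\lesssim r^{-1}$, so
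$$\Big|\int(R^4\Delta^2K)*f\,dv\Big|\lesssim R^2/r.\tag{2.5.5}$$

Finally, decompose $f$ by (2.2.4) with $R_0=r^{3/4}$, and put the derivatives $\partial_A\partial_B$, respectively $\partial_A$, on the kernels. The term with $\theta_{R_0}$ contributes $\lesssim\sqrt r\,(r/R_0)^2=r$ to the first integral, and $\lesssim\sqrt r\,r^{1/4}(r/R_0)=r$ to the second.

By (2.5.5) and (2.5.4), the term with $\zeta_R$ contributes $\lesssim(r/R)^2R^2/r=r$ and $\lesssim(r/R)R=r$, respectively. There are $O(|\log r|)$ terms with $R\ge r$. For $R<r$ we first move one Laplacian from the kernel onto $f$. Since $r^2\Delta f$ is a wave, this gains a factor $(R/r)^2$, and the sum converges. $\square$

**Proof of Proposition 2.5.1:** Set $k=(\varepsilon r^{\alpha-1})^{-1}\partial_\mu(\psi_r^\sigma*W)$. By (2.2.2),
$$k=O_r(1),\qquad|S_{G(x)}\partial^jk(x)|\lesssim r^{-3/2-j}.\tag{2.5.6}$$
By (2.2.3) it suffices to show that $|\int_Ic\,r^4\partial^\sigma k(L,L)\,dt|\lesssim r$. For each $t$, apply Lemma 2.3.1 in the original coordinates, with $m=G(\gamma(t))$ and the frame at $t$. The resulting coefficients are bounded in $C^{0,1/2}(I)$. We estimate the three types of terms.

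The terms from $\mathcal Y$ are $\lesssim\sqrt r$ by (2.5.6), so their integral is $\lesssim r$.

The terms from $\partial_L\mathcal Z$ have the form $\tilde c(t)\frac d{dt}F(\gamma(t))$, with $F=O_r(r)$ and $\tilde c$ bounded in $C^{0,1/2}$. Smooth $\tilde c$ at scale $r$. This changes it by $\lesssim\sqrt r$ and gives it a derivative $\lesssim r^{-1/2}$. Integration by parts then bounds the integral by $\lesssim r$.

The remaining terms have the form $\tilde c(t)\,r^2E_A^\mu E_B^\nu\partial_\mu\partial_\nu f$, where $f$ is a component of $r^2\mathcal R[k]$. By (2.3.2) and (2.5.6),
$$|G^{\mu\nu}(x)\,\partial_\mu\partial_\nu\partial^jf(x)|\lesssim r^{-3/2-j}.$$
Since $|G-a|\lesssim\sqrt r$ and $\partial a=O_r(r^{-1/2})$, it follows that $f$ is a wave. In the coordinates $(v,y,U)$ we have $E_A=\partial_A+e_A^\mu\partial_\mu$ with $e^\mu_A\in\mathcal C$. The term therefore becomes
$$\tilde c\,\big[r^2\partial_A\partial_Bf+e_A^\mu\,r\partial_B(r\partial_\mu f)+e_B^\mu\,r\partial_A(r\partial_\mu f)\big],$$
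up to an error $\lesssim\sqrt r$. The coefficient $\tilde c\,dt/dv$ is a bounded constant plus an element of $\mathcal C$. Lemma 2.5.2 now gives the result. $\square$

### 2.6 Null geodesics

**Proposition 2.6.1.** *There is $\varepsilon_0>0$ with the following property. Let $G$ be $\varepsilon$-admissible with $\varepsilon\le\varepsilon_0$. Let $\gamma$ be a future directed null geodesic of $G$ in $B_{10}$, with affine parameter $s$. Regard $L=d\gamma/dt$ and $\omega=dt/ds$ as functions of $t$. Then*
$$[L]_\beta+[\log\omega]_\beta\le C\varepsilon.\tag{2.6.1}$$
*Moreover, on every subinterval and for all $r\le1$,*
$$\Big|\int\omega\,\partial_\mu(W-W_r)(L,L)\,dt\Big|\le Cr^{\beta-1/2}\sup\omega.\tag{2.6.2}$$

**Proof:** Suppose first that $[L]_{1/2}\le1$. Let $c$ be bounded in $C^{0,1/2}$, and consider a subinterval of length $\tau$. Cut it into pieces of length at most $\sqrt\rho$. By Proposition 2.5.1 and the pointwise bound (2.2.2), for $\rho\le1$,
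$$\Big|\int c\,\partial_\mu h_\rho(L,L)\,dt\Big|\le C\varepsilon\min\big\{\rho^\beta+\tau\rho^{\beta-1/2},\ \tau\rho^{\alpha-1}\big\}.\tag{2.6.3}$$
The logarithms have been absorbed using $\beta<\alpha$. For $\rho>r_0$ the pointwise bound gives both estimates.

We have $G=V+W_1+\sum_{\rho=2^{-j}}h_\rho$. Use the first bound in (2.6.3) for $\rho<\tau$ and the second for $\rho\ge\tau$. Since $\beta>\frac12$, summation gives
$$\Big|\int c\,\partial_\mu G(L,L)\,dt\Big|\le C\varepsilon\tau^\beta.\tag{2.6.4}$$

Let $P=G(L,\cdot)$, $\pi=\omega P$ and $\xi=P/P_0$, and note that $P_0$ is close to $-1$. The geodesic equation is $d\pi_\mu/dt=\frac12\omega\,\partial_\mu G(L,L)$. It implies
$$\frac{d}{dt}\log|\pi_0|=\frac{\partial_0G(L,L)}{2P_0},\qquad\frac{d\xi_\mu}{dt}=\frac{\partial_\mu G(L,L)-\xi_\mu\,\partial_0G(L,L)}{2P_0}.$$
The coefficients $1/P_0$ and $\xi_\mu/P_0$ are bounded in $C^{0,1/2}$. So (2.6.4) gives $[\xi]_\beta+[\log|\pi_0|]_\beta\le C\varepsilon$. Since $L$ and $P_0$ are smooth functions of $(\xi,G)$, and $\omega=\pi_0/P_0$, we obtain (2.6.1).

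For small $\varepsilon_0$ this improves our assumption to $[L]_{1/2}\le\frac12$. As $L$ is smooth, its $C^{0,1/2}$ seminorm on $[t_0,t]$ is continuous in $t$ and tends to zero as $t\to t_0$. The assumption therefore holds along all of $\gamma$.

Finally, (2.6.2) follows by summing (2.6.3) over $\rho=2^{-j}r$, with $c=\omega/\sup\omega$. $\square$

From now on $\varepsilon$ is fixed, so small that $\omega$ and $|\pi_0|$ vary by at most ten percent along such geodesics, and that the coordinate speeds of light lie in $[0.9,1.1]$.

### 2.7 Futures and pasts

Let $p,q\in B_1$ have different spatial coordinates. For an admissible metric, let $T$ be the earliest time at which a causal path from $p$ meets the $t$-line through $q$. Then $T-t(p)\le3$, and the relevant paths stay in $B_{10}$. By the smooth theory [1], the minimum is attained, and every path attaining it is a null geodesic.

**Lemma 2.7.1.** *Let $0\le\varphi\le1$ be smooth, and suppose that $G_\lambda=G_0+\lambda\varphi\,dt^2$ is $\varepsilon$-admissible for $0\le\lambda\le\lambda_1$. Let $T(\lambda)$ be the earliest time for $G_\lambda$, attained by $\gamma_\lambda$. Then*
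$$\frac{\lambda_1}4\,\inf_\lambda\int_{\gamma_\lambda}\varphi\,dt\ \le\ T(\lambda_1)-T(0)\ \le\ 3\lambda_1.$$

**Proof:** Fix $\lambda$, and parameterise $\gamma=\gamma_\lambda$ affinely by $s\in[0,s_1]$. For $\lambda'$ near $\lambda$, lift the spatial projection of $\gamma$ to a future directed $G_{\lambda'}$-null path starting at $p$. Its time coordinate $t_{\lambda'}(s)$ solves a smooth ordinary differential equation. We have $T(\lambda')\le t_{\lambda'}(s_1)$, with equality at $\lambda'=\lambda$.

Let $X=(\partial_{\lambda'}t_{\lambda'})\,\partial_t$ at $\lambda'=\lambda$. Differentiating the null condition and using the geodesic equation gives
$$\varphi\,\omega^2+2\frac d{ds}G_\lambda(X,\gamma')=0.$$
Since $X(0)=0$, Proposition 2.6.1 yields
$$\partial_{\lambda'}t_{\lambda'}(s_1)\big|_{\lambda'=\lambda}=\frac1{2|\pi_0(s_1)|}\int_\gamma\varphi\,\omega\,dt\ \in\ \Big[\frac14\int_\gamma\varphi\,dt,\ \int_\gamma\varphi\,dt\Big].$$

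Thus $T$ has a smooth upper support function at each $\lambda$, with slope in this range. In particular $T$ is upper semi-continuous. It is also lower semi-continuous, because the $\gamma_\lambda$ are precompact in $C^1$ by (2.6.1). The support functions bound the right Dini derivatives of $T$ from above and the left ones from below. Both inequalities follow. $\square$

**Proof of Theorem 2.1.2, point 1:** In normalised coordinates put
$$G^\pm=g_\kappa\pm\kappa^\alpha dt^2.$$
Since $|g-g_\kappa|\le\varepsilon\kappa^\alpha$, every $G^+$-causal vector is $g$-timelike, and every $g$-causal vector is $G^-$-timelike. By Lemmata 2.2.2 and 2.7.1, with $\varphi=1$, the corresponding earliest times satisfy
$$T^+-T^-\le6\kappa^\alpha.\tag{2.7.1}$$

Let $\check I^\pm$ be defined by piecewise $C^1$ paths whose one-sided tangents are timelike. These sets are open, since a short final piece of such a path can be replaced by any nearby straight segment.

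If $q\in J^+(p;B_1)$, then $T^-\le t(q)$. Follow the fastest $G^+$-geodesic and then the $t$-line through $q$. Taking $\kappa$ small in (2.7.1), we obtain
$$q+s\partial_t\in\check I^+(p;B_{10}),\qquad0<s\le1.\tag{2.7.2}$$
This is obvious when $p$ and $q$ have the same spatial coordinates.

Now let $\gamma$ be a causal path in $\mathscr O$ from $p$ to $q$, and let $q'\in\check I^+(q;\mathscr O)$. Cut $\gamma$ into finitely many pieces, each lying in the unit ball of a normalised chart contained in $\mathscr O$. Let the last piece start at $p'$. The open set $\check I^-(q';\mathscr O)$ contains $q$, hence $q+s\partial_t$ for small $s$. By (2.7.2), $q'\in\check I^+(p';\mathscr O)$. Repeating this for the earlier pieces gives
$$\check I^+(J^+(p;\mathscr O);\mathscr O)\subset\check I^+(p;\mathscr O).\tag{2.7.3}$$
The same holds for pasts.

Suppose that a causal path from $p$ to $q$ has a timelike tangent at an interior point. A short chord across that point is timelike. Applying (2.7.3) and its time-reverse gives $q\in\check I^+(p;\mathscr O)$. In particular $I^+=\check I^+$, so $I^+$ is open, and (2.7.3) is the push-up lemma.

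Every $q\in J^+(p;\mathscr O)$ is a limit of points of $\check I^+(q;\mathscr O)$, and so belongs to the closure of $\check I^+(p;\mathscr O)$. This excludes bubbles. $\square$

### 2.8 Maximising paths

A given fastest path need not be a limit of fastest paths of the metrics $G^\pm$. We single it out by slowing light down everywhere else.

**Lemma 2.8.1.** *In normalised coordinates, let $\gamma\subset B_1$ be a causal path from $p$ to $q$, with $q\notin I^+(p;B_{10})$. Then $\gamma$, parameterised by $t$, is a $C^1$ limit of null geodesics of metrics $g_\kappa+\Theta_\kappa$ along a sequence $\kappa\to0$. Here $\Theta_\kappa$ is a multiple of $dt^2$ and $\|\Theta_\kappa\|_{C^1}\le2\sqrt\kappa$.*

**Proof:** The hypothesis implies that $p$ and $q$ have different spatial coordinates, and that $T^+\ge t(q)$. By (2.7.1), $T^-\ge t(q)-6\kappa^\alpha$.

Choose a smooth $\varphi\ge0$ with $\|\varphi\|_{C^1}\le1$ whose zero set is the image of $\gamma$. Consider
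$$G_\lambda=G^-+\lambda\varphi\,dt^2,\qquad0\le\lambda\le\sqrt\kappa.$$
These metrics are admissible, and $\gamma$ is causal for each of them. Hence
$$t(q)-6\kappa^\alpha\le T(0)\le T(\lambda)\le t(q).$$
By Lemma 2.7.1, one of the geodesics $\gamma_\lambda$ satisfies $\int_{\gamma_\lambda}\varphi\,dt\le25\,\kappa^{\alpha-1/2}$.

Extend these geodesics to $[t(p),t(q)]$ and let $\kappa\to0$. By (2.6.1) a subsequence converges in $C^1$, and $\varphi$ vanishes along the limit. The limit thus lies in the image of $\gamma$. Both paths are parameterised by $t$, so they coincide. $\square$

**Proof of Theorem 2.1.2, points 2 and 3:** Consider first any $C^1$ limit of null geodesics of metrics $g_\kappa+\Theta_\kappa$ as in Lemma 2.8.1. Normalise $\omega=1$ at the initial point. By (2.6.1), along a subsequence the functions $\omega$ converge uniformly to a positive $C^{0,\beta}$ function. The limit path is null, and it is $C^{1,\beta}$ in the parameter $s$ defined by $ds=dt/\omega$.

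If $V=0$, the $W$-part of the approximating metric is $g_\kappa$. Integrate the geodesic equation, apply (2.6.2), and let $\kappa\to0$ with $r$ fixed. Since $\chi_r*g_\kappa\to g_r$ and $\Theta_\kappa\to0$ in $C^1$, we find
$$\Big|\,g(\gamma',\partial_\mu)\big|_{s_1}^{s_2}-\frac12\int_{s_1}^{s_2}(\partial_\mu g_r)(\gamma',\gamma')\,ds\,\Big|\le Cr^{\beta-1/2}.$$
So the limit path satisfies (2.1.3).

We apply this to $\hat g=g+dz^2$ on $\mathscr M\times\mathbb R$, with a product mollifier. This metric satisfies (R) with the same $\alpha$ and $V$.

Let $\gamma$ be a longest causal path between its end points in an open set $\mathscr O$. Lift it to the $\hat g$-null path $\hat\gamma=(\gamma,z)$, where $z$ is Lorentzian length along $\gamma$. No two points of $\hat\gamma$ are joined, in their order on $\hat\gamma$, by a timelike path in $\mathscr O\times\mathbb R$. Indeed, the projection of such a path would be longer than the corresponding segment of $\gamma$. So Lemma 2.8.1 applies to short pieces of $\hat\gamma$.

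It follows that $\gamma$ is locally $C^{1,\beta}$, and that it satisfies (2.1.3) when $V=0$. Along the approximating geodesics,
$$\frac{d\pi_z}{dt}=\frac12\,\omega\,\partial_z\Theta_\kappa(L,L)\to0,\qquad\pi_z=\frac{dz}{ds}.$$
Hence $g(\gamma',\gamma')=-(dz/ds)^2$ is constant on each short piece, whatever $V$ is. The causal character of the tangent is therefore locally constant, and so constant.

Finally, let $X$ be a causal vector, which we may take future directed. Approximate the $\hat g$-null vector $(X,\sqrt{-g(X,X)})$ by null vectors of $g_\kappa+dz^2$. By (2.6.1) the corresponding geodesics have a $C^1$-convergent subsequence. When $V=0$, the projection of the limit, with its parameter suitably scaled, is a geodesic with initial tangent $X$. $\square$

### 2.9 Some applications

The mixed norms below refer to local coordinates $(t,x)\in\mathbb R\times\mathbb R^n$, and $\partial g$ includes the time derivative.

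**Corollary 2.9.1.** *All conclusions of Theorem 2.1.2 hold for a continuous metric which locally satisfies one of the following:*

1. *$g\in W^{1,p}$ with $p>2(n+1)$, and $\mathrm{Ric}\in L^q$ with $q>n+1$.*
2. *$\partial g\in L^\infty_tL^p_x$ with $p>2n$, and $\mathrm{Ric}\in L^\infty_tL^q_x$ with $q>n$.*
3. *$\partial g\in L^\infty_tH^{s-1}_x$ with $s>(n+1)/2$, and $\mathrm{Ric}=\Lambda g$ in the sense of distributions for a constant $\Lambda$.*

**Proof:** In the first two cases Hölder's inequality gives (2.1.2) with $V=0$. The third case reduces to the second by the Sobolev embedding. $\square$

The exponent $q>n$ in point 2 cannot be replaced by any $q<n$, however large $p<\infty$ is. To see this, take $t=u+v$ in Example 2.1.3. There $\partial g\in L^\infty_tL^p_x$ if $p(1-\lambda)<n$, and $\mathrm{Ric}\in L^\infty_tL^q_x$ if $q(2-\lambda)<n$. Both hold for $\lambda$ close to one.

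The exponent in point 3 is that of the local existence theory of [5] for $n=3$, and of [12] for $n=3,4,5$. Those works construct solutions which satisfy Strichartz estimates in a particular gauge. The corollary applies to every weak solution in the stated class, in any gauge. The $H^2$ regularity of [6] corresponds to the excluded value $\alpha=\frac12$.

**Example 2.9.2.** Let $f\in W^{1,p}_{\rm loc}(\mathbb R)$, $p>2$, have a derivative which is unbounded on every interval. Let $F>0$ be a local solution of $F''+f'^2F=0$. The plane wave
$$g=-2\,du\,dv+F(u)^2\big(e^{2f(u)}dx^2+e^{-2f(u)}dy^2\big)$$
is a weak vacuum solution. It satisfies (R) with $V=0$, since $\int_B|\partial g|^2\le Cr^{4-2/p}$. Its components are not Lipschitz on any open set. Its Riemann tensor contains $f''$ and is not a measure. Thus the class (R) contains vacuum metrics which satisfy the hypotheses of neither [2] nor [7].

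We close with two classical statements, proved or quoted in [1] for $C^2$ metrics. Geodesics are understood locally and up to reparameterisation.

**Corollary 2.9.3.** *Let $g$ satisfy (R) with $V=0$.*

1. *If a causal path from $p$ to $q$ is not a null geodesic, then $q\in I^+(p)$. In particular achronal causal paths are null geodesics.*
2. *If $(\mathscr M,g)$ is globally hyperbolic and $q\in J^+(p)\setminus\{p\}$, then there is a maximising causal geodesic from $p$ to $q$. It is timelike if $q\in I^+(p)$, and null otherwise.*

**Proof:** If $q\notin I^+(p)$, then every causal path from $p$ to $q$ has length zero, by point 1 of Theorem 2.1.2. Every such path is therefore maximising, and is a null geodesic by points 2 and 3.

In a globally hyperbolic space-time with a continuous metric, causally related points are joined by a maximising causal path [11, Proposition 6.4]. This path is a timelike or null geodesic by Theorem 2.1.2. Its length is positive exactly when $q\in I^+(p)$. $\square$
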